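\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dO}{\partial\Omega}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the $A_\infty$ characterization]{A short proof of
Azzam's characterization of the $A_\infty$ property for harmonic measure}
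\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam proved that harmonic measure in a domain with Ahlfors regular boundary
is $A_\infty$ exactly when the domain is semi-uniform and its boundary is
uniformly rectifiable, and that such a domain has very big pieces of chord-arc
subdomains. We give a short proof of the whole equivalence. The subdomains are
built in one step from the bilateral weak geometric lemma, with no corona
decomposition. The necessity of uniform rectifiability, which the original
proof quotes from work of Hofmann, Le, Martell and Nystr\"om, is proved
directly. We also recover Azzam's two companion theorems, on doubling and on
change of pole.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the domains $\Omega\subseteq\R^{d+1}$, $d\ge1$, whose
harmonic measure $\omega^x$ is an $A_\infty$ weight with respect to surface
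measure $\sigma=\cH^d|_{\dO}$. They were characterized geometrically by Azzam
\cite{Azz21}, and our purpose is to simplify the proof. We begin with the
conditions involved. A \emph{boundary ball} is an open ball $B$ centered on
$\dO$, and $r_B$ is its radius.

\begin{definition}
Let $\Omega\subseteq\R^{d+1}$ be a domain.
\begin{enumerate}
\item A \textbf{$C$-cigar} from $x$ to $y$ is a curve of length at most
$C|x-y|$, lying in $\Omega$ except possibly for its endpoints, whose points $z$
satisfy $\min\{\ell(x,z),\ell(z,y)\}\le C\dist(z,\dO)$. Here $\ell(\cdot,\cdot)$
is the length of a subarc.
\item $\Omega$ is \textbf{uniform} if, for some $C$, there is a $C$-cigar between
any two points of $\Omega$. It is \textbf{semi-uniform} if there is one from any
point of $\Omega$ to any point of $\dO$.
\item A closed set $E$ is \textbf{Ahlfors--David regular (ADR)} if
$\cH^d(E\cap B(\xi,r))$ is comparable to $r^d$ for $\xi\in E$ and $0<r<\diam E$.
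It is \textbf{uniformly rectifiable (UR)} if, in addition, a fixed proportion of
each such $E\cap B(\xi,r)$ is covered by the image of a $d$-dimensional ball of
radius $r$ under a map with uniformly bounded Lipschitz constant.
\item $\Omega$ is a \textbf{chord-arc domain (CAD)} if it is uniform, $\dO$ is
ADR, and it has \textbf{exterior corkscrews}: each boundary ball with
$r_B<\diam\dO$ contains a ball of radius $cr_B$ that misses $\Omega$.
\end{enumerate}
\end{definition}

\begin{definition}
A pole $x\in\Omega$ is \textbf{$(A,\alpha)$-admissible} for a boundary ball $B$
if $\dist(x,AB\cap\dO)\ge\alpha r_B$. Harmonic measure is \textbf{doubling} if
there is $A\ge2$ such that, for every $\alpha>0$ and all such $B$ and $x$,
\[
\omega^x(2B)\le C(\alpha)\,\omega^x(B).
\]
It is $\boldsymbol{A_\infty}$ if there is $A\ge2$ such that for all
$\alpha,\tau>0$ there is $\ve>0$ for which
\[
\sigma(E)<\ve\,\sigma(B)\quad\Longrightarrow\quad
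\omega^x(E)<\tau\,\omega^x(B)
\]
for all such $B$ and $x$ and all Borel sets $E\subseteq B\cap\dO$.
\end{definition}

Semi-uniformity was introduced by Aikawa and Hirata \cite{AH08} to describe
doubling among John domains with the capacity density condition (CDC; see
Section \ref{s:hm}). The three theorems below are due to Azzam \cite{Azz21}. The
first two need only the CDC.

\begin{main}\label{t:doubling}
A CDC domain is semi-uniform if and only if its harmonic measure is doubling.
\end{main}

\begin{main}\label{t:pole}
Let $\Omega$ be a semi-uniform CDC domain and $B$ a boundary ball with
$r_B\le\diam\dO$. There are boundedly many points $x_i$, with
$B(x_i,cr_B)\subseteq B\cap\Omega$, such that for all Borel sets
$E\subseteq B\cap\dO$ and all $x\in\Omega\setminus16B$,
\[
\min_i\omega^{x_i}(E)\lec\frac{\omega^x(E)}{\omega^x(B)}
\lec\max_i\omega^{x_i}(E).
\]
\end{main}

David and Jerison \cite{DJ90} and Semmes \cite{Sem90} proved the $A_\infty$
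property in chord-arc domains. The main theorem determines how far this extends.

\begin{main}\label{t:main}
For a domain $\Omega\subseteq\R^{d+1}$ with ADR boundary, the following
conditions are quantitatively equivalent.
\begin{enumerate}
\item $\Omega$ is semi-uniform and $\dO$ is UR.
\item $\Omega$ is semi-uniform and has very big pieces of chord-arc subdomains.
That is, there is $M$ such that for every $\ve>0$ and every boundary ball $B$
there is a CAD $\Omega_B\subseteq MB\cap\Omega$, with constants depending on
$\ve$ but not on $B$, for which
$\sigma(B\setminus\partial\Omega_B)<\ve\,\sigma(B)$.
\item Harmonic measure is $A_\infty$.
\end{enumerate}
\end{main}

\begin{remark}
In two places we follow the proofs in the arXiv version of \cite{Azz21} rather
than its wording. Condition (2) is printed there with $M=1$, while the
construction gives a subdomain of $MB$. The dilation is necessary: if
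$\Omega=\R^2\setminus([-10,10]\times[-1,0])$ and $B=B(0,2)$, then $B\cap\Omega$
has two components, and each borders only about half of $B\cap\dO$. Also, the
poles in the definition of $A_\infty$ are printed with $AB$ in place of
$AB\cap\dO$. The proof deduces doubling from $A_\infty$, and so uses the same
poles in both definitions, as we do.
\end{remark}

The original proof of Theorem \ref{t:main} starts from the bilateral corona
decomposition of \cite{HMM16}. It attaches a chord-arc domain to each
stopping-time region and glues many generations of these together. The pole is
moved with a substitute for the boundary Harnack principle. For the converse,
Theorem \ref{t:doubling} is proved by compactness, and uniform rectifiability is
quoted from \cite{HLMN17}. Hofmann and Martell \cite{HM17} and Azzam, Hofmann,
Martell, Mourgoglou and Tolsa \cite{AHMMT20} later treated the more general
weak-$A_\infty$ property, and Capdevila Jov\'e \cite{Cap26} has recently weakened
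their connectivity hypothesis. These works also rest on the corona
decomposition.

Our main simplification is in the construction of the subdomains. We assign an
interior point to each dyadic cube of $\dO$, asking only that it be well
connected to the point of the parent cube. Call a cube \emph{split} if its point
is badly connected to that of a neighbor. Two lines of descent can first become
badly connected only at a cube where $\dO$ is not flat, and the resulting split
cubes lie along the edge of that cube. Split cubes therefore satisfy a Carleson
packing condition. After discarding the cubes with many split ancestors, we take
the Whitney cubes near the remaining points, and their union is already
chord-arc. We have not seen this argument elsewhere.

The other steps adapt known ideas. The pole is moved by iterating the mean value
inequality, in a variant of the box argument of Bass and Burdzy \cite{BB91} used
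in \cite{AH08}; see also De Silva and Savin \cite{DSS20}. Semi-uniformity is
obtained by following level sets of Green's function; Hofmann and Martell
\cite[Section 4]{HM17} had already derived a strong local John condition from
doubling. For uniform rectifiability we use the Hessian estimate and stopping
time of Lewis and Vogel \cite{LV07} and of \cite{HLMN17}, followed by a
compactness argument of the kind found in \cite{HMMTZ21,DM22}. Semi-uniformity
forces the entire limiting boundary to be a hyperplane, so the half-space
approximation criterion of \cite{HLMN17} is not needed.

Apart from basic potential theory and dyadic and Whitney cubes, we quote only the
classical Theorems \ref{t:DS} and \ref{t:DJ}, on which \cite{Azz21} relies as
well.

\section{Preliminaries}

\subsection{Notation}
We write $a\lec b$ if $a\le Cb$, and $a\sim b$ if $a\lec b\lec a$. Constants
depend on $d$ and on the constants in the hypotheses in force, and subscripts
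show further dependence. Put $D=\diam\dO\in(0,\infty]$ and
$\delta(z)=\delta_\Omega(z)=\dist(z,\dO)$ for $z\in\R^{d+1}$.

\subsection{Quasihyperbolic distance}
The quasihyperbolic length of a curve in $\Omega$ is $\int ds/\delta$, and
$k(x,y)$ is its infimum over curves from $x$ to $y$. If $\gamma$ starts at $x$
and has quasihyperbolic length at most $L$, then
\begin{equation}\label{e:qh}
\ell(\gamma)\le e^L\delta(x),\qquad
e^{-L}\delta(x)\le\delta\le e^L\delta(x)\ \text{ on }\gamma.
\end{equation}
Harnack's inequality says that $u(x)\le e^{(d+1)k(x,y)}u(y)$ for nonnegative
harmonic functions $u$ in $\Omega$.

\begin{lemma}\label{l:move}
Let $\Omega$ be semi-uniform with constant $C_0\ge1$, and let $x\in\Omega$.
\begin{enumerate}[(a)]
\item If $0<t\le D$, there is $y\in\Omega$ with $|y-x|\le t/4$,
$\delta(y)\ge t/(4C_0)$ and $k(x,y)\lec\log(2+t/\delta(x))$.
\item If $\xi\in\dO$ and $0<t\le\delta(x)$, there is $y\in\Omega$ with
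$\delta(y)=t$, $|y-\xi|\le2C_0t$ and $k(x,y)\lec|x-\xi|/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a cigar $\gamma$, parametrized by arclength, from $x$ to a boundary
point at distance at least $t/2$. Let $y=\gamma(t/4)$. For $s\le t/4$ we have
$\delta(\gamma(s))\ge\max\{\delta(x)-s,s/C_0\}\gec\delta(x)+s$. Now integrate.

(b) On a cigar from $x$ to $\xi$, let $y$ be the last point where $\delta=t$.
The cigar condition at the midpoint of the arc from $y$ to $\xi$ gives
$\ell(y,\xi)\le2C_0t$. If $z$ lies between $x$ and $y$ and
$s=\min\{\ell(x,z),\ell(z,y)\}$, then $\delta(z)\ge\max\{t-s,s/C_0\}\gec t$.
This bounds $k(x,y)$.
\end{proof}

For a boundary ball $B=B(\xi,r)$ with $r\le D$ in such a domain, put
\[
K_B=\{y\in\Omega:\ |y-\xi|\le r/4,\ \delta(y)\ge r/(8C_0)\}.
\]
Apply (a) with $t=r$ and then (b) with $t=r/(8C_0)$. We find that each
$x\in5B\cap\Omega$ is within quasihyperbolic distance $C\log(2+r/\delta(x))$ of
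$K_B$. So $K_B\neq\emptyset$, and there is $\beta>0$ such that every nonnegative
harmonic function $u$ in $\Omega$ satisfies
\begin{equation}\label{e:growth}
(\delta/r)^\beta\min_{K_B}u\lec u\lec(r/\delta)^\beta\max_{K_B}u
\qquad\text{in }5B\cap\Omega.
\end{equation}

\subsection{Background on harmonic measure}\label{s:hm}
The CDC is the condition
$\operatorname{cap}(\overline B\setminus\Omega,2B)\gec r_B^{d-1}$ for boundary
balls with $r_B<D$, where $\operatorname{cap}$ is the variational $2$-capacity.
It holds when $\dO$ is ADR, and it makes every boundary point regular. It also
gives a constant $C_1$ such that
\begin{equation}\label{e:perfect}
\dO\cap\{z:s\le|z-\xi|\le C_1s\}\neq\emptyset
\qquad\text{if $\xi\in\dO$ and $0<2C_1s<D$.}
\end{equation}
Otherwise the annulus would lie in the connected set $\Omega$, and for large
$C_1$ the CDC would fail in $B(\xi,C_1s)$.

We extend Green's function $G(x,\cdot)$ and the functions $x\mapsto\omega^x(E)$
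by zero outside $\Omega$. For bounded $E$, the latter are continuous and
subharmonic off $\overline E$. These functions are bounded near infinity, and
tend to zero there if $d\ge2$, so the maximum principle applies to them on
unbounded sets. In particular, $\{G(x,\cdot)>\lambda\}$ is connected for each
$\lambda>0$, since every component must contain $x$.

The following estimates are standard; see \cite[Chapters 6 and 11]{HKM},
\cite[Section 3]{AH08} and \cite{PT}.

\begin{lemma}
Let $\Omega$ be a CDC domain. There is $a>0$ such that, for each boundary ball
$B=B(\xi,r)$,
\begin{align}
&\omega^x(2B)\gec1&&(x\in B\cap\Omega),\label{e:bourgain}\\
&\omega^x(\tfrac12B)\lec r^{d-1}\sup_BG(x,\cdot)\lec\omega^x(4B)
&&(x\in\Omega\setminus2B),\label{e:green}\\
&G(x,y)\lec(|y-\xi|/r)^a\sup_BG(x,\cdot)
&&(x\in\Omega\setminus2B,\ y\in B).\label{e:holder}
\end{align}
If $r>D$, the implied constants also depend on an upper bound for $r/D$.
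\end{lemma}

Applying the last two estimates at a boundary point nearest to $y$ gives
\begin{equation}\label{e:decay}
G(x,y)\lec s^{1-d}(\delta(y)/s)^a
\qquad\text{if $\delta(y)<s\le D$ and $|x-y|\ge3s$.}
\end{equation}

\subsection{Cubes and uniform rectifiability}
Suppose that $\dO$ is ADR. We use a system $\cD$ of dyadic cubes
\cite{Chr90,DS93}. For each $2^{-j}<D$, the cubes of size $\ell(Q)=2^{-j}$ form a
Borel partition of $\dO$, and these partitions are nested. Each cube has a center
$\zeta_Q\in Q$ with
\[
cB_Q\cap\dO\subseteq Q\subseteq B_Q:=B(\zeta_Q,\ell(Q)),
\]
and it has a thin boundary: for some $b>0$ and all $t>0$,
\begin{equation}\label{e:thin}
\sigma(\{\xi\in Q:\dist(\xi,\dO\setminus Q)\le t\ell(Q)\})\lec t^b\sigma(Q).
\end{equation}
Cubes of different sizes are regarded as different, and $Q\subseteq R$ includes
the requirement $\ell(Q)\le\ell(R)$. We then call $R$ an ancestor of $Q$.

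A family $\cF\subseteq\cD$ is \emph{Carleson} if
$\sum_{Q\in\cF,\,Q\subseteq R}\sigma(Q)\lec\sigma(R)$ for all $R\in\cD$.
Equivalently, for every ball $B(z,s)$, the sum of $\ell(Q)^d$ over the $Q\in\cF$
with $B_Q\subseteq B(z,s)$ is $\lec s^d$. Disjoint families are Carleson, and so
are families with boundedly many sizes. We say that $Q$ is
\emph{$\Lambda$-close} to $Q'$ if their sizes differ by a factor of at most
$\Lambda$ and $\dist(Q,Q')\le\Lambda\ell(Q)$. A \emph{tree} with top size
$\ell_0$ is a family of cubes of size at most $\ell_0$ that contains the parent
of each member of size less than $\ell_0$.

\begin{lemma}\label{l:pack}
Let $\cF$ be Carleson, $\cT$ a tree, and $\Lambda\ge1$. The following families
are Carleson, with constants independent of $\cT$:
\begin{enumerate}[(a)]
\item the cubes that are $\Lambda$-close to a cube of $\cF$;
\item $\bigcup_{R\in\cF}\cE_\Lambda(R)$, where
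$\cE_\Lambda(R)=\{Q\subseteq R:\dist(Q,\dO\setminus R)\le\Lambda\ell(Q)\}$;
\item the cubes of $\cT$ that are $\Lambda$-close to a cube outside $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because boundedly many cubes are $\Lambda$-close to a given one.

(b) Summing \eqref{e:thin} over generations gives
$\sum_{Q\in\cE_\Lambda(R)}\sigma(Q)\lec\sigma(R)$. Now fix $S\in\cD$. If
$Q\subseteq S$ and $Q\in\cE_\Lambda(R)$, then either $R\subseteq S$ or
$Q\in\cE_\Lambda(S)$. So the sum over these $Q$ is
$\lec\sigma(S)+\sum_{R\in\cF,\,R\subseteq S}\sigma(R)\lec\sigma(S)$.

(c) Among the cubes of size at most $\ell_0$ outside $\cT$, the maximal ones are
disjoint, and so form a Carleson family. Let $Q\in\cT$ be $\Lambda$-close to
$Q'\notin\cT$. Ignoring boundedly many sizes, we may assume that $Q'$ lies in
such a maximal cube $R$. If $\ell(R)\le\ell(Q)$, then $Q$ is $\Lambda$-close to
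$R$. Otherwise $Q\cap R=\emptyset$, because $\cT$ is a tree, and so
$Q'\in\cE_{\Lambda^2}(R)$. Apply (a) and (b).
\end{proof}

A cube $Q$ is \emph{$\eta$-flat} if there is a hyperplane $P$ with
\[
|\delta(z)-\dist(z,P)|\le\eta\,\ell(Q)\qquad\text{for all }z\in\eta^{-1}B_Q.
\]

\begin{theorem}[David and Semmes \cite{DS93}]\label{t:DS}
Let $\dO$ be ADR.
\begin{enumerate}[(a)]
\item $\dO$ is UR if and only if, for each $\eta>0$, the cubes that are not
$\eta$-flat form a Carleson family.
\item Suppose that for each boundary ball $B$ with $r_B<D$ there is a UR set
$E_B$, with uniform constants, such that $\sigma(B\cap E_B)\gec r_B^d$. Then
$\dO$ is UR.
\end{enumerate}
\end{theorem}

Part (a) is the bilateral weak geometric lemma \cite[Theorem I.2.4]{DS93}. To
obtain this form from the usual one, apply the latter in $3\eta^{-1}B_Q$ with
parameter $c\eta^2$.

\begin{theorem}[\cite{DJ90,Sem90}]\label{t:DJ}
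Let $\Omega'$ be a CAD of diameter $s<\infty$. Then $\dO'$ is UR. If
$x\in\Omega'$ has $\delta_{\Omega'}(x)\ge\kappa s$, and $E\subseteq\dO'$ is a
Borel set with $\cH^d(E)\ge\kappa s^d$, then $\omega_{\Omega'}^x(E)\gec_\kappa1$.
\end{theorem}

Let $\cW$ be the Whitney decomposition of $\Omega$ into closed dyadic cubes $I$
with $\diam I\le\dist(I,\dO)\le4\diam I$. Let $I^*$ be the interior of
$\frac98I$, so that $\delta\sim\ell(I)$ on $I^*$. Touching cubes have sides
within a factor $4$ of each other, so the cubes touching $I$ cover $\frac32I$.
It follows that
\begin{equation}\label{e:apart}
\dist(I^*,J^*)\ge\tfrac18\max\{\ell(I),\ell(J)\}
\qquad\text{if }I\cap J=\emptyset.
\end{equation}
If $I$ and $J$ touch, then $I^*\cap J^*$ contains a ball of radius
$\sim\ell(I)$. The union $I^*\cup J^*$ is star-shaped with respect to this ball,
and so is uniform with a dimensional constant.

If $\ell(I)<D$, let $Q(I)\in\cD$ be a cube of size $\ell(I)$ containing a
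boundary point nearest to $I$. Put
\[
W_H(Q)=\{x\in\Omega:\ |x-\zeta_Q|\le H\ell(Q),\ \delta(x)\ge\ell(Q)/H\}.
\]
We always take $H$ so large that $I\subseteq W_H(Q(I))$ for all such $I$.

\section{Proof of Theorem \ref{t:doubling}}

The next lemma is the only change of pole that Theorem \ref{t:main} requires.

\begin{lemma}\label{l:pole}
Let $\Omega$ be a semi-uniform CDC domain, $B$ a boundary ball with $r_B\le D$,
and $u$ a nonnegative harmonic function in $\Omega$. Then
\[
\omega^x(2B)\min_{K_B}u\lec u(x)\qquad\text{for }x\in\Omega\setminus4B.
\]
\end{lemma}

\begin{proof}
Assume $B=B(0,1)$ and put $v(x)=\omega^x(2B)$. By \eqref{e:growth}, it is enough
to show that $v\lec u$ outside $4B$ when $u\ge\delta^\beta$ in $5B\cap\Omega$.
Let $c=1/(8C_0)$. By Lemma \ref{l:move}(a), for $y\in\Omega$ and $0<t\le1$,
\begin{equation}\label{e:ball}
B(y,t)\cap\Omega\text{ contains a ball of radius $ct$ on which }\delta\ge ct.
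\end{equation}
Put
\[
\theta=1-c^{d+1},\quad t_j=(j+2)^{-2},\quad\rho_j=3+\sum_{0\le i<j}t_i,\quad
b_j=\sum_{0\le i<j}\theta^i(ct_i)^{-\beta}.
\]
Since $\rho_j<4$ and $b_j\lec1$, it suffices to prove that
\[
v\le b_ju+\theta^j\quad\text{in }\Omega\setminus\rho_jB
\qquad\text{for all }j\ge0.
\]
This is clear for $j=0$. Suppose it holds for $j$. The function
$w=(v-b_{j+1}u)^+$, extended by zero, is continuous and subharmonic outside
$\overline{2B}$, and is at most $\theta^j$ outside $\rho_jB$. Let $y\in\Omega$
with $|y|=\rho_{j+1}$. Then $B(y,t_j)\subseteq5B\setminus\rho_jB$. On the smaller
ball given by \eqref{e:ball} we have $(b_{j+1}-b_j)u\ge\theta^j$, so $w$ vanishes
there. The mean value inequality on $B(y,t_j)$ gives $w(y)\le\theta^{j+1}$. By
the maximum principle, this bound holds everywhere outside $\rho_{j+1}B$.
\end{proof}

\begin{proof}[Proof that semi-uniformity implies doubling]
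If $r_B>D$, then $B\supseteq\dO$ and $\omega^x(2B)=\omega^x(B)$. Otherwise
$u(x)=\omega^x(B)$ is $\gec1$ on $K_B$ by \eqref{e:bourgain}, and Lemma
\ref{l:pole} applies. In either case,
\begin{equation}\label{e:doubling}
\omega^x(2B)\lec\omega^x(B)\qquad\text{for }x\in\Omega\setminus4B.
\end{equation}
If $r_B\le D$ and $x\in4B$ is $(8,\alpha)$-admissible, then
$\delta(x)\ge\alpha r_B$, and \eqref{e:growth} gives
$\omega^x(B)\gec\alpha^\beta$. So harmonic measure is doubling with $A=8$.
\end{proof}

For the converse, a single lemma lets us move both towards the boundary and away
from it.

\begin{lemma}\label{l:step}
Let $\Omega$ be a CDC domain whose harmonic measure is doubling, with parameter
$A$. There is $c_1\in(0,\frac12)$ with the following property. If $B=B(\xi,r)$ is
a boundary ball, $r\le D$ and $x\in\Omega\setminus16AB$, then some
$y\in B\cap\Omega$ satisfies
\[
\delta(y)\ge c_1r\qquad\text{and}\qquad G(x,y)\sim r^{1-d}\omega^x(B).
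\]
If also $|x-\xi|\le\Lambda\min\{r,\delta(x)\}$, then $k(x,y)\lec_\Lambda1$.
\end{lemma}

\begin{proof}
Let $g=G(x,\cdot)$. By \eqref{e:green} and doubling with $\alpha=1$,
\[
\sup_Bg\sim\sup_{3B}g\sim r^{1-d}\omega^x(B).
\]
Choose $y\in B$ with $g(y)\ge\frac12\sup_Bg$. Estimate \eqref{e:holder}, at a
boundary point nearest to $y$, gives $g(y)\lec(\delta(y)/r)^a\sup_{3B}g$. Hence
$\delta(y)\gec r$.

For the last claim, normalize $\delta(x)=1$ and let constants depend on
$\Lambda$. Then $|x-\xi|\le\Lambda$ and $1/\Lambda\le r\le\min\{\Lambda,D\}$.
By \eqref{e:bourgain}, $\omega^x(B(\xi,4\Lambda))\gec1$, and doubling with
$\alpha=1/(4\Lambda)$ gives $\omega^x(B)\gec1$. So $g(y)>\lambda$ for some
$\lambda\sim1$, and there is a curve $\gamma$ from $x$ to $y$ in $\{g>\lambda\}$.
By \eqref{e:decay} with $s=1/(4\Lambda)$, we have $\delta\gec1$ on $\gamma$.

Let $R\ge2\Lambda$ be a large constant. If $R\le D$, then \eqref{e:decay} and the
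symmetry of $G$ give $g\le CR^{1-d-a}<\lambda$ outside $B(x,3R)$, so $\gamma$
stays in this ball. If $R>D$, then $\dO\subseteq B(x,2R)$, and we project the
part of $\gamma$ outside $B(x,3R)$ radially onto the sphere. In both cases $x$
and $y$ are joined in $\Omega\cap\overline{B(x,3R)}$ by a curve on which
$\delta\gec1$. Such a curve meets boundedly many Whitney cubes, so $k(x,y)\lec1$.
\end{proof}

\begin{proof}[Proof that doubling implies semi-uniformity]
Fix $x\in\Omega$ and $\xi\in\dO$. We use two moves from a point $p\in\Omega$ to a
point $p'\in\Omega$. Here $c_2\in(0,1)$ is a small constant.

\emph{Up. If $\delta(p)\le c_2D$, there is $p'$ with $\delta(p')\ge2\delta(p)$
and $k(p,p')\lec1$.} Put $r=2\delta(p)/c_1$. By \eqref{e:perfect} there is
$\xi'\in\dO$ with $16Ar\le|p-\xi'|\lec r$. Apply Lemma \ref{l:step} to
$B(\xi',r)$.

\emph{Down. If $|p-\xi|\le\Lambda\delta(p)$, there is $p'$ with
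$|p'-\xi|\le\frac12|p-\xi|$, $\delta(p')\ge c_1|p'-\xi|$ and
$k(p,p')\lec_\Lambda1$.} Put $r=|p-\xi|/(16A)$. If $r\le D$, apply Lemma
\ref{l:step} to $B(\xi,r)$. If $r>D$, take the midpoint of $[p,\xi]$.

Let $\rho=|x-\xi|$. Starting from $p_0=x$, move up as long as
$\delta(p_i)<c_2\rho/2$. This is allowed, since $\delta(x)<\rho/2$ forces
$D\ge\rho/2$. By \eqref{e:qh} we reach a point $p_m$, $m\ge0$, with
$\delta(p_m)\sim\rho$ and $|p_m-x|\lec\sum_{i<m}\delta(p_i)\lec\rho$. From there,
move down indefinitely; $\Lambda\lec1$ at every step.

Join each $p_i$ to $p_{i+1}$ by a curve of bounded quasihyperbolic length. It has
length $\lec\delta(p_i)$, and $\delta\sim\delta(p_i)$ along it. Moreover,
\[
\sum_{j\le i}\delta(p_j)\lec\delta(p_i)\quad(i\le m),\qquad
\sum_{j\ge i}\delta(p_j)\le2|p_i-\xi|\lec\delta(p_i)\quad(i\ge m).
\]
So these curves together form a cigar from $x$ to $\xi$.
\end{proof}

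\section{Proof of Theorem \ref{t:pole}}

This section is not used later. Let $B=B(0,1)$ and $v(x)=\omega^x(E)$. Take for
the $x_i$ a maximal $1/(16C_0)$-separated subset of $K_B$. By Harnack's
inequality, the extrema of $v$ over the $x_i$ are comparable to its extrema over
$K_B$. The lower bound is then Lemma \ref{l:pole}.

The upper bound is a Domar-type argument; compare \cite{AHL06}. Let
$\mu=\max_{K_B}v$, and let $m(\rho)$ be the supremum of $v$ outside $\rho B$.
Take $\theta$ and $t_j$ as in Lemma \ref{l:pole}. By \eqref{e:growth},
\eqref{e:ball}, the mean value inequality and the maximum principle,
\[
m(\rho)\le\theta\,m(\rho-t)+C\mu t^{-\beta}\qquad(2\le\rho-t<\rho\le3).
\]
Iterate from $\rho=3$ with the steps $t_j$. Since $m\le1$, we get
$m(3)\lec\mu\sum_j\theta^jt_j^{-\beta}\lec\mu$. By \eqref{e:bourgain} and the
maximum principle, $v(x)\lec\mu\,\omega^x(8B)$ outside $3B$. Finally,
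$\omega^x(8B)\lec\omega^x(B)$ outside $16B$ by \eqref{e:doubling}.\qed

\section{Chord-arc subdomains}

Near a flat cube, two points are either well connected or very badly connected.

\begin{lemma}\label{l:gap}
Given $H,L'\ge1$, there is $\eta>0$ such that if $Q$ is $\eta$-flat,
$x,y\in W_H(Q)$ and $k(x,y)<L'$, then $k(x,y)\le4H^2$.
\end{lemma}

\begin{proof}
Let $\ell(Q)=1$, and let $P$ be the hyperplane for $Q$. By \eqref{e:qh}, some
curve from $x$ to $y$ stays within distance $2He^{L'}$ of $\zeta_Q$ and has
$\delta\ge e^{-L'}/H$. For small $\eta$ it misses $P$, so $x$ and $y$ lie on the
same side of $P$. Then $\delta\ge1/H-2\eta\ge1/(2H)$ on the segment $[x,y]$,
whose length is at most $2H$.
\end{proof}

The rest of this section proves the following lemma.

\begin{lemma}\label{l:CAD}
Let $\Omega$ be semi-uniform with UR boundary. Let $B$ be a boundary ball of
radius $r\le D$, let $x_0\in K_B$, and let $\ve>0$. There is a CAD $\Omega'$ with
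\[
x_0\in\Omega'\subseteq MB\cap\Omega,\qquad\delta_{\Omega'}(x_0)\gec r,\qquad
\sigma(2B\setminus\dO')<\ve\,\sigma(B).
\]
Here $M=M(d,C_0)$, and the chord-arc constants depend only on $\ve$, $d$, $C_0$
and the ADR and UR constants.
\end{lemma}

\subsection*{Step 1: split cubes}
Let $\ell_0$ be the largest power of $2$ not exceeding $r/(8C_0)$. The \emph{top
cubes} are the cubes of size $\ell_0$ that meet $2B$. Let $\cD_0$ consist of them
and their descendants. Put $x_Q=x_0$ for every top cube. For any other
$Q\in\cD_0$, with parent $\widehat Q$, let $x_Q$ be given by Lemma
\ref{l:move}(b) with $x=x_{\widehat Q}$, $\xi=\zeta_Q$ and $t=\ell(Q)$. Then
\[
\delta(x_Q)\sim|x_Q-\zeta_Q|\sim\ell(Q),\qquad k(x_Q,x_{\widehat Q})\lec1.
\]

Cubes $Q,Q'$ of equal size are \emph{neighbors} if $\dist(Q,Q')\le\ell(Q)$. We
allow $Q=Q'$, so parents of neighbors are neighbors. Fix $H$ such that
$x_{Q'}\in W_H(Q)$ for all neighbors $Q,Q'\in\cD_0$. Then fix $L>4H^2$ such that
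$k(x_Q,x_{\widehat Q})<L$ always holds. Both constants depend only on $d$ and
$C_0$. Call $Q\in\cD_0$ \emph{split} if it has a neighbor $Q'\in\cD_0$ with
$k(x_Q,x_{Q'})\ge L$.

We claim that \emph{the split cubes form a Carleson family}. Given such $Q$ and
$Q'$, let $R\supseteq Q$ and $R'\supseteq Q'$ be their largest ancestors in
$\cD_0$ of equal size with $k(x_R,x_{R'})\ge L$. These are distinct neighbors,
and they are not top cubes. Passing through their parents gives
\[
4H^2<L\le k(x_R,x_{R'})<3L.
\]
By Lemma \ref{l:gap}, $R$ is not $\eta$-flat, for a fixed $\eta$. Also
$Q\in\cE_1(R)$, because $Q'$ lies outside $R$. The claim follows from Theorem
\ref{t:DS}(a) and Lemma \ref{l:pack}(b).

\subsection*{Step 2: the domain}
Let $F$ be the set of points of $2B\cap\dO$ that lie in at most $N$ split cubes.
By Step 1 and Chebyshev's inequality, $\sigma(2B\setminus F)\lec\sigma(B)/N$. Fix
$N$ so that $\sigma(2B\setminus F)<\ve\sigma(B)$. Let $\cT$ be the tree of cubes
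in $\cD_0$ with at most $N$ split ancestors. Define
\begin{gather*}
V_Q=\{y\in\Omega:k(y,x_Q)<L\},\\
\cW'=\{I\in\cW:I\cap V_Q\ne\emptyset\text{ for some }Q\in\cT\},\qquad
\Omega'=\bigcup_{I\in\cW'}I^*.
\end{gather*}
If $I$ meets $V_Q$, then $\ell(I)\sim\ell(Q)$ and $\dist(I,Q)\lec\ell(Q)$ by
\eqref{e:qh}. Hence $\Omega'\subseteq MB\cap\Omega$, and
\begin{equation}\label{e:inside}
\delta_{\Omega'}\sim\ell(Q)\quad\text{on }V_Q\qquad\text{for }Q\in\cT.
\end{equation}
Top cubes are not split, so $x_0\in\Omega'$ and $\delta_{\Omega'}(x_0)\gec r$. If
$\xi\in F$, all the cubes of $\cD_0$ containing $\xi$ belong to $\cT$, and their
points $x_Q$ converge to $\xi$. Thus $F\subseteq\dO'$. It remains to show that
$\Omega'$ is chord-arc. Constants may now depend on $N$.

\subsection*{Step 3: uniformity}
Let $x\in I^*$ and $y\in J^*$, where $I,J\in\cW'$. If $I$ and $J$ touch, use a
cigar in $I^*\cup J^*$. Otherwise choose $Q,Q'\in\cT$ and points
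$p\in I\cap V_Q$ and $p'\in J\cap V_{Q'}$. By \eqref{e:apart},
\[
\ell(Q)+\ell(Q')+\dist(Q,Q')\lec|x-y|.
\]
So $Q$ and $Q'$ have ancestors of a common size $\lec|x-y|$ that are neighbors or
are both top cubes. Going up at most $N$ more generations, we reach ancestors
$R,R'$ that are top cubes, or are neighbors with $R$ not split. Either way,
$k(x_R,x_{R'})<L$ and $\ell(R)\lec|x-y|$. Now join the points
\[
x,\ p,\ x_Q,\ x_{\widehat Q},\ \dots,\ x_R,\ x_{R'},\ \dots,\ x_{Q'},\ p',\ y
\]
in order. Use segments for the first and last pieces, and curves of
quasihyperbolic length less than $L$ for the others.

For $z\in[x,p]$ we have $\delta_{\Omega'}(z)\gec|z-x|$, because $I^*$ is convex
and contains $B(p,\ell(I)/16)$. The segment $[p',y]$ is similar. Every other
piece has an endpoint $x_S$ with $S\in\cT$, and so lies in $V_S$. It has length
$\lec\ell(S)$, and $\delta_{\Omega'}\sim\ell(S)$ on it by \eqref{e:inside}. The
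sizes $\ell(S)$ increase geometrically from each end up to $\ell(R)$. The whole
curve is therefore a cigar in $\Omega'$.

\subsection*{Step 4: exterior corkscrews}
Let $z\in\dO'$ and $0<s<\diam\Omega'$.

Suppose first that $\delta(z)<s/2$. Here we follow \cite[Lemma 4.1]{AHMNT17}, as
\cite{Azz21} does. Take a cube $S$ with $\ell(S)\sim s$ and
$2B_S\subseteq B(z,s)$. By Theorem \ref{t:DS}(a), it contains an $\eta$-flat cube
$Q$ with $\ell(Q)\gec_\eta s$. Let $P$ be its hyperplane. For small $\eta$, the
ball $B_Q$ contains two balls of radius $\ell(Q)/8$ that lie on opposite sides of
$P$, at distance at least $\ell(Q)/4$ from it. If both met $\Omega'$, a cigar in
$\Omega'$ between them would cross $P$ at a point $w$ with
$|w-\zeta_Q|\lec\ell(Q)$ and $\delta(w)\ge\delta_{\Omega'}(w)\gec\ell(Q)$. This
contradicts flatness if $\eta$ is small in terms of the constant from Step 3. So
one of the two balls misses $\Omega'$.

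Now suppose that $\delta(z)\ge s/2$. Consider the boxes $I^*$, $I\in\cW'$, whose
closures contain $z$. Each has $z$ on its boundary, and any two of them overlap,
by \eqref{e:apart}. So a coordinate $z_i$ cannot be the lower endpoint of the
$i$th side of one box and the upper endpoint for another. Choose the negative
$i$th direction if $z_i$ is such a lower endpoint, and the positive direction
otherwise. The resulting open orthant with vertex $z$ misses all these boxes.

The boxes $I^*$ that meet $B(z,\delta(z)/2)$ have their vertices on one dyadic
grid, whose mesh we take to be a small multiple of $\delta(z)$. Choose an open
cell of this grid that meets the orthant and has $z$ in its closure. It is
contained in no $I^*$ with $I\in\cW'$, so it is disjoint from all of them. Its
intersection with $B(z,s)$ contains a ball of radius $\sim s$.

\subsection*{Step 5: Ahlfors regularity}
Let $z$ and $s$ be as in Step 4. By uniformity, $B(z,s)$ contains a ball of
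radius $\sim s$ inside $\Omega'$, and by Step 4 it contains one outside
$\Omega'$. Every segment between the two balls meets $\dO'$. Projecting along the
line through their centers gives $\cH^d(\dO'\cap B(z,s))\gec s^d$.

For the upper bound, call $I\in\cW'$ \emph{exposed} if it touches some
$J\in\cW\setminus\cW'$. The set $\dO'\cap\Omega$ is covered by the sets
$\partial I^*$ with $I$ exposed. We claim that \emph{the cubes $Q\in\cT$ for
which $V_Q$ meets an exposed cube form a Carleson family}.

Take such $Q$, $I$, $J$, and a point $y\in J$. Then $k(y,x_Q)\lec1$. Ignoring
boundedly many sizes, we may assume that $\ell(Q)/\ell_0$ is small. Then
$Q'=Q(J)$ is defined, $Q$ is $C$-close to it, and $Q,Q'$ have neighboring
ancestors $R,R'$ with $\ell(Q)\sim\ell(R)\le\ell_0$. By Lemma \ref{l:pack}(c), we
may assume that $Q'\in\cT$. By Step 1 and Lemma \ref{l:pack}(a), we may assume
that $R$ is not split. Passing through $x_Q$, $x_R$ and $x_{R'}$, we get
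$k(y,x_{Q'})<L'$ for a constant $L'$. On the other hand,
$k(y,x_{Q'})\ge L>4H^2$, because $J\notin\cW'$. Both points lie in $W_H(Q')$, so
Lemma \ref{l:gap} shows that $Q'$ is not $\eta'$-flat, for a fixed $\eta'$.
Theorem \ref{t:DS}(a) and Lemma \ref{l:pack}(a) now prove the claim.

Consider the exposed cubes $I$ for which $\partial I^*$ meets $B(z,s)$. Each
$V_Q$ meets boundedly many Whitney cubes, so by the claim those with
$\ell(I)\le s$ satisfy $\sum\ell(I)^d\lec s^d$. Those with $\ell(I)>s$ have
$\ell(I)\sim s+\delta(z)$, so there are boundedly many, and each has
$\cH^d(\partial I^*\cap B(z,s))\lec s^d$. Since also $\sigma(B(z,s))\lec s^d$, we
obtain $\cH^d(\dO'\cap B(z,s))\lec s^d$. This proves Lemma \ref{l:CAD}.\qed

\section{Proof of Theorem \ref{t:main}: Part I}

\begin{proof}[Proof that (1) and (2) are equivalent]
Lemma \ref{l:CAD} shows that (1) implies (2). If $r_B>D$, apply it to the
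concentric ball of radius $D$, whose double contains $\dO$. Conversely, (2) with
$\ve=\frac12$ implies (1), by Theorems \ref{t:DJ} and \ref{t:DS}(b).
\end{proof}

\begin{proof}[Proof that (1) implies (3)]
Let $Q\in\cD$, and let $F\subseteq Q$ be a Borel set with
$\sigma(F)\ge\frac12\sigma(Q)$. For each $x_0\in K_{B_Q}$, Lemma \ref{l:CAD} with
a fixed small $\ve$ gives a CAD $\Omega'$ with
$\sigma(F\cap\dO')\gec\ell(Q)^d$. By the maximum principle and Theorem
\ref{t:DJ},
\[
\omega^{x_0}(F)\ge\omega_{\Omega'}^{x_0}(F\cap\dO')\gec1.
\]
Lemma \ref{l:pole} now gives $\omega^x(F)\ge c\,\omega^x(Q)$ for
$x\in\Omega\setminus4B_Q$. Taking complements, we have for these $x$
\begin{equation}\label{e:half}
\sigma(E\cap Q)\le\tfrac12\sigma(Q)\quad\Longrightarrow\quad
\omega^x(E\cap Q)\le(1-c)\,\omega^x(Q).
\end{equation}

We finish with the usual Calder\'on--Zygmund iteration \cite{CF74}. Let $x$ be
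$(8,\alpha)$-admissible for a boundary ball $B$, where we may take $\alpha\le1$.
Consider the cubes $R$ that meet $B$ and have the largest size not exceeding
$\frac\alpha4\min\{r_B,D\}$. They lie in $2B$ and satisfy
$\sigma(R)\gec_\alpha\sigma(B)$. Also $x\notin4B_Q$ for every $Q\subseteq R$.

Let $E$ be a union of subcubes of $R$ with $\sigma(E)\le\frac12\sigma(R)$. Let
$E'$ be the union of the parents of the maximal cubes $Q\subseteq R$ with
$\sigma(E\cap Q)>\frac12\sigma(Q)$. Then $E\subseteq E'\subseteq R$ and
$\sigma(E')\le C\sigma(E)$. Applying \eqref{e:half} to the maximal ones among
these parents gives $\omega^x(E)\le(1-c)\,\omega^x(E')$. After $n$ repetitions,
\[
\sigma(E)<\tfrac12C^{-n}\sigma(R)\quad\Longrightarrow\quad
\omega^x(E)\le(1-c)^n\omega^x(R).
\]
By outer regularity, this holds for all Borel sets $E\subseteq R$. Now sum over
$R$. If $E\subseteq B\cap\dO$ and $\sigma(E)/\sigma(B)$ is small in terms of
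$\alpha$ and $n$, then
\[
\omega^x(E)\le(1-c)^n\omega^x(2B)\lec_\alpha(1-c)^n\omega^x(B),
\]
because harmonic measure is doubling with $A=8$. This is (3).
\end{proof}

\section{Proof of Theorem \ref{t:main}: Part II}

We now assume (3) and prove (1).

\subsection*{Step 1: semi-uniformity}
By Theorem \ref{t:doubling}, it is enough to check doubling. Let $x$ be
$(4A,\alpha)$-admissible for $B=B(\xi,r)$. Distinct spheres meet in
$\cH^d$-null sets, so only countably many spheres have positive $\sigma$-measure.
We can therefore pick $\xi'\in\frac12B\cap\dO$ such that $\sigma(B(\xi',s))$ is
continuous in $s$. The pole $x$ is $(A,\alpha/3)$-admissible for these balls when
$s\le3r$.

Let $\ve$ correspond to $\alpha/3$ and $\tau=\frac12$. Choose concentric balls
$B(\xi',r/2)=B_0\subseteq\dots\subseteq B_n=B(\xi',3r)$ with $n\lec_\alpha1$ and
$\sigma(B_{i+1}\setminus B_i)<\ve\sigma(B_0)$. By (3),
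$\omega^x(B_{i+1})\le2\omega^x(B_i)$. Hence $\omega^x(2B)\le2^n\omega^x(B)$.

\subsection*{Step 2: a stopping time}
Fix $\eta>0$. By Theorem \ref{t:DS}(a), it remains to show that the cubes that
are not $\eta$-flat form a Carleson family. Let $R\in\cD$, and rescale so that
$\ell(R)=1$. Fix $x\in K_{B_R}$, and write $\omega=\omega^x$ and $g=G(x,\cdot)$.
This pole is admissible, with $\alpha=1/(8C_0)$, for all boundary balls of radius
at most $1$. By \eqref{e:bourgain} and doubling, $\omega(R)\sim1$. So (3) gives
$c_3>0$ such that, for Borel sets $E\subseteq R$,
\begin{equation}\label{e:quarter}
\sigma(E)<c_3\sigma(R)\quad\Longrightarrow\quad\omega(E)\le\tfrac14\omega(R).
\end{equation}

Let $\Theta$ be a large constant. Stop at the maximal cubes $Q\subseteq R$ for
which $\omega(Q)/\sigma(Q)\notin[\Theta^{-1},\Theta]$. Let $\cT(R)$ consist of
the subcubes of $R$ that lie in no stopping cube. The stopping cubes of high
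density have total $\sigma$-measure at most $1/\Theta$, and hence total
$\omega$-measure at most $\frac14\omega(R)$. Those of low density have total
$\omega$-measure at most $\sigma(R)/\Theta\le\frac14\omega(R)$. So the rest of
$R$ carries at least half of $\omega(R)$, and by \eqref{e:quarter} its
$\sigma$-measure is at least $c_3\sigma(R)$.

We will prove that
\begin{equation}\label{e:goal}
\sum_{Q\in\cT(R),\ Q\text{ not $\eta$-flat}}\sigma(Q)\lec_\eta\sigma(R).
\end{equation}
This suffices. Indeed, the stopping cubes have total measure at most
$(1-c_3)\sigma(R)$, so we can repeat the construction in each of them and sum a
geometric series.

Let $Q\in\cT(R)$ and $\Lambda\ge1$, with $\Lambda\ell(Q)$ less than a small
constant. By doubling,
$\omega(4\Lambda B_Q)\sim_\Lambda\omega(Q)\sim\ell(Q)^d$. Hence \eqref{e:green}
and Lemma \ref{l:step} give
\begin{equation}\label{e:linear}
\sup_{\Lambda B_Q}g\lec_\Lambda\ell(Q),\qquad g(y_Q)\sim\ell(Q),\qquad
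\delta(y_Q)\ge c_1\ell(Q)
\end{equation}
for some $y_Q\in B_Q\cap\Omega$. Put
\[
e(Q)=\ell(Q)^{-d}\int_{B(y_Q,\,c_1\ell(Q)/2)}g\,|\nabla^2g|^2.
\]

\subsection*{Step 3: the Hessian estimate}
Fix $H\ge2/c_1$, and then a small dyadic constant $\ell_0$. We claim that
\begin{equation}\label{e:hessian}
\sum_{Q\in\cT(R),\ \ell(Q)\le\ell_0}e(Q)\,\sigma(Q)\lec\sigma(R).
\end{equation}
Let $\cT_n$ be the tree of cubes $Q\in\cT(R)$ with $2^{-n}\le\ell(Q)\le\ell_0$.
Let $U_n$ be the union of the finitely many Whitney cubes that meet $W_H(Q)$ for
some $Q\in\cT_n$. Suppose that such a Whitney cube touches some $J\in\cW$ not
contained in $U_n$. Then $Q$ is $C$-close to $Q(J)$, and $Q(J)\notin\cT_n$. So
Lemma \ref{l:pack}(c) gives $\cH^d(\partial U_n)\lec\sigma(R)$, uniformly in $n$.

Since $\ell_0$ is small, $U_n$ stays away from the pole. By \eqref{e:linear} and
interior estimates, $|\nabla g|\lec1$ and $g|\nabla^2g|\lec1$ on $U_n$. The
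vector field $X=g\nabla|\nabla g|^2-|\nabla g|^2\nabla g$ is thus bounded on
$U_n$, and $\operatorname{div}X=2g|\nabla^2g|^2$ because $g$ is harmonic. By the
divergence theorem,
\[
\int_{U_n}g\,|\nabla^2g|^2\lec\cH^d(\partial U_n)\lec\sigma(R).
\]
For $Q\in\cT_n$, the balls defining $e(Q)$ lie in $U_n$ and have bounded overlap.
Letting $n\to\infty$ proves \eqref{e:hessian}.

\subsection*{Step 4: flatness}
We claim that there is $\kappa>0$, depending only on $\eta$ and the constants in
the hypotheses, such that \emph{every $Q\in\cT(R)$ with
$\ell(Q)\le\kappa\ell(R)$ and $e(Q)\le\kappa$ is $\eta$-flat}. Together with
\eqref{e:hessian} and Chebyshev's inequality, this gives \eqref{e:goal}.

If the claim fails, take counterexamples with $\kappa=1/j$, in domains with the
same constants. Map $B_Q$ to the unit ball and divide $g$ by $\ell(Q)$. We obtain
domains $\Omega_j$ with $0\in\dO_j$, distance functions $\delta_j$, points $y_j$,
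and functions $g_j$ whose poles tend to infinity. By \eqref{e:linear} and
\eqref{e:holder}, $g_j(y_j)\sim1$, and for each $\Lambda$,
\begin{equation}\label{e:vanish}
g_j\lec_\Lambda\delta_j^{\,a}\quad\text{on }B(0,\Lambda)
\qquad\text{for large }j.
\end{equation}

Pass to a subsequence along which $y_j\to y$ and
$\delta_j\to\dist(\cdot,\Sigma)$ locally uniformly, for a closed set
$\Sigma\ni0$. Then $\dist(y,\Sigma)\ge c_1$. Let $V$ be the component of
$\R^{d+1}\setminus\Sigma$ containing $y$. Each compact connected subset of $V$
containing $y$ lies in $\Omega_j$ for large $j$. So we may also assume that $g_j$
converges locally uniformly in $V$ to a positive harmonic function $h$.

Since $e(Q)\le1/j$, we have $\nabla^2h=0$ near $y$. So $h$ is the restriction to
$V$ of an affine function, which we also call $h$. By \eqref{e:vanish}, it
vanishes on the nonempty set $\partial V\subseteq\Sigma$. Thus $V$ is open and
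relatively closed in the half-space $\{h>0\}$, and therefore equals it. In
particular, $P=\partial V$ is a hyperplane contained in $\Sigma$.

Semi-uniformity shows that $\Sigma$ contains nothing else. Let $\xi\in\Sigma$,
choose $\xi_j\in\dO_j$ tending to $\xi$, and let $0<t<c_1$. By Lemma
\ref{l:move}(b), there is a curve in $\Omega_j$ from $y_j$ to a point within
$2C_0t$ of $\xi_j$, with quasihyperbolic length bounded independently of $j$. By
\eqref{e:qh}, these curves stay in a fixed ball, and $\delta_j$ has a fixed
positive lower bound on them. For large $j$ they miss $\Sigma$, and so lie in
$V$. Hence $\dist(\xi,V)\le2C_0t$. As $t$ is arbitrary, $\xi\in\partial V=P$.

We conclude that $\delta_j\to\dist(\cdot,P)$ locally uniformly. The $j$th cube is
then $\eta$-flat for large $j$, a contradiction. This proves \eqref{e:goal} and
completes the proof of Theorem \ref{t:main}.\qed

\end{document}
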